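\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Ex}{Example}
\newtheorem{Rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\q}{\mathfrak q}
\newcommand{\ca}{\mathfrak a}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Splitting and gluing of separable coordinates\\ on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
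\begin{document}
\maketitle

\begin{abstract}
Local coordinates are separable if the Hamilton--Jacobi equation of the geodesic flow has a complete integral that is a sum of functions of one coordinate each. We find all such coordinates, orthogonal or not, on all Riemannian symmetric spaces. They exist exactly when every non-flat de Rham factor is a real or a complex space form. They always split into coordinates on the factors, and on complex space forms they are produced by an explicit gluing procedure, which rests on the Bolsinov--Matveev construction for geodesically equivalent metrics. Along the way we prove, in any signature, that irreducible semisimple symmetric spaces of rank at least two have no separable coordinates.
\end{abstract}

\section{Introduction}

\begin{Def}
Let $g$ be a metric of any signature on $M^d$, and let $H=g^{ij}p_ip_j$. Coordinates $x^1,\dots,x^d$ are \emph{separable} if the equation $H(x,\partial W/\partial x)=\mathrm{const}$ has a complete integral of the form
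$$W=W_1(x^1,c)+\dots+W_d(x^d,c),\qquad c\in\R^d.$$
Two separable systems are \emph{equivalent} if the graphs of $d_xW$ form the same Lagrangian foliation.
\end{Def}

Write $\partial_i=\partial/\partial x^i$ and $\partial^i=\partial/\partial p_i$. By Levi-Civita \cite{LC}, a Hamiltonian $H$ separates in the coordinates $x$ if and only if, for all $i\ne j$ and without summation,
\begin{equation}\label{LC}
\partial^iH\,\partial^jH\,\partial_i\partial_jH+\partial_iH\,\partial_jH\,\partial^i\partial^jH-\partial^iH\,\partial_jH\,\partial_i\partial^jH-\partial_iH\,\partial^jH\,\partial^i\partial_jH=0 .
\end{equation}

Our aim is to describe all separable coordinates on Riemannian symmetric spaces. The answer is known for spaces of constant curvature, for $\C P^n$, and for $\C H^2$ and $\C H^3$; see Section \ref{history}. We obtain it in general in two steps.

\begin{itemize}
\item \emph{Splitting.} Separable coordinates on a symmetric space fall apart into coordinates on its de Rham factors, and no factor can have rank greater than one. Among the spaces of rank one, only the real and complex space forms remain.
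\item \emph{Gluing.} On a complex space form, half of the coordinates come from an abelian group of isometries. The orbit space of this group carries a $(1,1)$-tensor $L$ whose eigenvalues cut it into smaller pieces from a short list. The other half of the coordinates is glued from coordinates on these pieces.
\end{itemize}

The second step relies on a construction of Bolsinov and Matveev \cite{BM}, who use the characteristic polynomial of an operator to uncover a hidden product structure, and then rebuild the geometry from the factors. Their splitting theorem applies as it stands. In the first step we consider the Jacobi operator of the symmetric space and show that its spectrum is constant on the leaves of the Lagrangian foliation.

Everything below is local. Descriptions of coordinate systems are valid near a \emph{generic} point, that is, near every point of some open dense subset of the coordinate domain.

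\subsection{Splitting of separable coordinates}

A separable coordinate $x^i$ is of the \emph{first class} at a point if the linear form $\partial^iH$ in the momenta divides the quadratic form $\partial_iH$ there. Otherwise it is of the \emph{second class}. We use the following classical result.

\begin{proposition}[\cite{LC,Ben,KM81}]\label{ben}
Near a generic point, a separable coordinate system has the following properties.
\begin{enumerate}
\item[(a)] Its Lagrangian foliation is given by $d$ independent commuting integrals of $H$, each linear or quadratic in the momenta.
\item[(b)] It is equivalent to a system $(x,t)$ in which the $x^i$ are its second class coordinates and the vector fields $\partial/\partial t^\alpha$ are Killing.
\item[(c)] If $g$ is Riemannian, the $t^\alpha$ can be chosen so that
\begin{equation}\label{normal}
g=\sum_i g_{ii}(x)(dx^i)^2+\sum_{\alpha,\beta}g_{\alpha\beta}(x)\,dt^\alpha dt^\beta .
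\end{equation}
\end{enumerate}
\end{proposition}

We call the coordinates in (c) \emph{normal}.

By an \emph{irreducible semisimple symmetric space} $S$ we mean one given by a real semisimple Lie algebra $\g=\kk\oplus\q$, $\q\neq0$, with an involution that preserves no proper nonzero ideal. The metric on $\q=T_oS$ is the restriction of a nondegenerate invariant form $\ip\cdot\cdot$ on $\g$ with $\kk\perp\q$, and it may have any signature. The \emph{rank} of $S$ is the dimension of a Cartan subspace, that is, of a maximal abelian subspace of $\q$ which consists of semisimple elements. Every non-flat de Rham factor of a Riemannian symmetric space is of this kind.

\begin{Th}\label{rank}
Let $S$ be an irreducible semisimple symmetric space and $N$ any pseudo-Riemannian manifold, possibly a point. If an open subset of $N\times S$ carries separable coordinates, then $S$ has rank one.
\end{Th}

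\begin{Th}[Splitting]\label{split}
Suppose in addition that $N$ and $S$ are Riemannian. After a linear change of the $t^\alpha$, every normal separable system on $N\times S$ is the union of a separable system on $N$ and a separable system on $S$.
\end{Th}

\begin{Th}\label{list}
A Riemannian locally symmetric space admits separable coordinates if and only if each of its non-flat de Rham factors is locally homothetic to $S^n$, $H^n$, $\C P^n$ or $\C H^n$. Every separable system is equivalent to a union of separable systems on these factors and on the flat factor.
\end{Th}

\begin{Ex}
There are no separable coordinates on $SL(n,\R)/SO(n)$ or $SU(n)$ for $n\ge3$, on the Siegel spaces of genus at least two, or on the complex quadrics of complex dimension at least three.
\end{Ex}

\begin{Rem}
Scalar and vector potentials cannot help. If $H$ is replaced by $H$ plus terms of lower degree in the momenta, the part of \eqref{LC} of degree four does not change.
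\end{Rem}

Separable coordinates on $\R^n$, $S^n$ and $H^n$ were classified by Kalnins and Miller \cite{KM86,Kal}. It remains to treat $\C P^n$ and $\C H^n$ for $n\ge2$.

\subsection{Reduction on complex space forms}

We use the following commutative real algebras, each with a linear functional $\varphi$. We call them \emph{blocks}.
\begin{itemize}
\item $\R_\pm$ is the field $\R$ with $\varphi(a)=\pm a$.
\item $\C$ is the field $\C$ with $\varphi(a)=\operatorname{Re}a$.
\item $B_m$, $m\ge0$, consists of the elements $s+y+w\nu$ with $s,w\in\R$ and $y\in\R^m$. The product is given by $yy'=(y,y')\nu$ and $y\nu=\nu^2=0$, where $(\cdot,\cdot)$ is the Euclidean product. The functional is $\varphi=w$.
\end{itemize}
Let $\A$ be one of the $(n+1)$-dimensional algebras
\begin{equation}\label{algs}
\R_+^{n+1};\qquad\quad \R_+^{n}\times\R_-,\quad \R_+^{n-1}\times\C,\quad \R_+^{n-1-m}\times B_m\ \ (0\le m\le n-1),
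\end{equation}
and let $\varphi$ be the sum of the functionals of its blocks. The scalar product $\ip ab=\varphi(ab)$ is positive definite for the first algebra, and then we set $\varepsilon=1$. It has signature $(n,1)$ for the others, and then we set $\varepsilon=-1$. Put
$$
Q(\A)=\{\xi\in\A \text{ invertible}:\ \varphi(\xi^2)=\varepsilon\},\qquad
\V(\A)=\{\varphi(a\xi^{-2}):\ a\in\A\}.
$$
Thus $Q(\A)$ is an open part of a sphere or of a hyperbolic space, and $\V(\A)$ is a space of functions on it. Blocks of the three types contribute to $\V(\A)$ the functions
\begin{equation}\label{pots}
\xi_i^{-2};\qquad \operatorname{Re}\zeta^{-2},\ \operatorname{Im}\zeta^{-2};\qquad \frac1{s^2},\ \ \frac{y_j}{s^3},\ \ \frac{3|y|^2-2sw}{s^4},
\end{equation}
where $\xi_i$, $\zeta$ and $s+y+w\nu$ are the respective components of $\xi$.

The quotient $\{z\in\A\otimes_\R\C:\varphi(z\bar z)=\varepsilon\}/U(1)$ is $\C P^n$ for $\varepsilon=1$ and $\C H^n$ for $\varepsilon=-1$. Here the bar, and the imaginary unit $\mathrm i$ below, refer to the second factor of the tensor product. We parametrise this space locally by
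\begin{equation}\label{param}
z=e^{\mathrm it}\xi,\qquad \xi\in Q(\A),\quad t\in\A/\R\cdot1 .
\end{equation}
Its metric becomes $\varphi(d\xi^2)+\varphi(\xi^2dt^2)-\varepsilon\,\varphi(\xi^2dt)^2$.

\begin{Def}
Let $\V$ be a vector space of functions on a Riemannian manifold. Orthogonal coordinates are \emph{$\V$-separable} if $H+V$ separates in them for every $V\in\V$.
\end{Def}

\begin{Th}\label{red}
Let $n\ge2$. If $x$ are $\V(\A)$-separable coordinates on $Q(\A)$, then the coordinates $(x,t)$ given by \eqref{param} are separable on $\C P^n$, respectively $\C H^n$. Up to isometry and equivalence, every separable system arises in this way from one of the algebras \eqref{algs}.
\end{Th}

\subsection{Gluing of separable coordinates}\label{gluing}

A self-adjoint $(1,1)$-tensor $L$ on a Riemannian manifold is \emph{compatible} with the metric if, for some vector field $u$,
\begin{equation}\label{comp}
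(\nabla_XL)Y=g(u,Y)X+g(X,Y)u .
\end{equation}
If $L$ is positive definite, which can be arranged locally by adding a constant multiple of $\Id$, this says that $(\det L)^{-1}gL^{-1}$ has the same unparametrised geodesics as $g$. Let $\lambda_1,\dots,\lambda_l$ be the distinct eigenvalues of $L$ near a generic point. The splitting construction \cite[\S1.1, \S2.1]{BM} decomposes the manifold as $N_1\times\dots\times N_l$ so that $L=\lambda_a\Id$ on $TN_a$ and
\begin{equation}\label{glue}
g=\sum_a P_a\,h_a,\qquad P_a=\prod_{b\ne a}|\lambda_a-\lambda_b| .
\end{equation}
Here $h_a$ is a metric on $N_a$, and $\lambda_a$ is a function on $N_a$, which is constant if $\dim N_a>1$. This is Levi-Civita's normal form. We call the slices $N_a\times\{\mathrm{pt}\}$ the \emph{leaves} of $L$.

By a \emph{model} we mean one of the following Riemannian manifolds together with its space of functions $\V$:
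\begin{itemize}
\item $Q(\A)$ with $\V(\A)$, for $\A$ as in \eqref{algs};
\item the Euclidean space $F(k,m)=\R^k\times\R^m$, with points $r=(x,y)$ and with $\V$ spanned by $x_i^{-2}$, $y_j$ and $|x|^2+4|y|^2$.
\end{itemize}
We do not distinguish between homothetic models, and we ignore additive constants in $\V$. On a model of dimension at least two, the following compatible tensors are called \emph{admissible}.
\begin{enumerate}
\item[(Q)] On $Q(\A)$: the tensor $LX=AX-\varepsilon\ip{AX}{\xi}\xi$, where $A\in\A\setminus\R\cdot 1$.
\item[(F1)] On $F(k,m)$: a constant tensor $\diag(c_1,\dots,c_k)\oplus C'$ that is not a multiple of $\Id$, where $C'$ is any symmetric operator on $\R^m$.
\item[(F2)] On $F(k,0)$: the tensor $\diag(c_1,\dots,c_k)+r\otimes r$.
\item[(F3)] On $F(k,1)$: the tensor $\diag(c_1,\dots,c_k,c_0)+e\otimes r+r\otimes e$, where $e=\partial/\partial y$.
\end{enumerate}
Every leaf of dimension greater than one, with the restrictions of the functions from $\V$, is again a model of smaller dimension. Lemma \ref{leaves} says which one. This makes the next definition possible.

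\begin{Def}
\emph{Glued coordinates} on a model are obtained as follows. Choose an admissible tensor and pass to the decomposition \eqref{glue}. Take any coordinate on each one-dimensional factor $N_a$. Identify every other factor with a leaf, and take glued coordinates on it.
\end{Def}

\begin{Th}[Gluing]\label{glued}
Orthogonal coordinates on a model of dimension at least two are $\V$-separable if and only if they are glued.
\end{Th}

Theorems \ref{list}, \ref{red} and \ref{glued}, together with the Kalnins--Miller lists, give all separable coordinates on Riemannian symmetric spaces.

\begin{Ex}
If $A$ generates $\A$, one step is enough. The coordinates on $Q(\A)$ are the $n$ zeros of the rational function $\lambda\mapsto\varphi\bigl((\lambda-A)^{-1}\xi^2\bigr)$. These are the ellipsoidal coordinates and their confluent forms.
\end{Ex}

\begin{Ex}
Here is a system on $\C H^4$ that takes three steps. Let $\A=\R_+\times B_2$ and $A=(0,\nu)$. Put $X=\xi_1/s$ and $Y=y/s$. The metric of $Q(\A)$ is $s^{-2}ds^2+s^2(dX^2+dY_1^2+dY_2^2)$, and the leaves $s=\mathrm{const}$ are models $F(1,2)$. A tensor of type (F1) splits off $Y_2$ and leaves $F(1,1)$. There a tensor of type (F3) gives $X=uv$ and $Y_1=(u^2-v^2)/2$. So $s,u,v,Y_2$ and the four components of $t$ are separable.
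\end{Ex}

\begin{Rem}
For $\C H^2$ there are four algebras in \eqref{algs}. Sorting the elements $A$ by their Jordan type and the arrangement of their eigenvalues gives $4+2+4+2=12$ types of coordinates. This agrees with the count in \cite{BKW83}.
\end{Rem}

\section{History, motivation and open questions}\label{history}

The search for all separable coordinates on a given space goes back to St\"ackel, Levi-Civita \cite{LC} and Eisenhart \cite{Eis}. Kalnins and Miller \cite{KM86,Kal} completed it for Riemannian spaces of constant curvature. Orthogonal separation in constant curvature is now understood in every signature \cite{RM,BKM}. The next class of spaces to consider is the one studied here.

\medskip
\noindent{\bf Separation problem for symmetric spaces.} \emph{Decide which symmetric spaces admit separable coordinates, and find these coordinates.}

\subsection{Motivation I. Spaces of rank one}

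Boyer, Kalnins and Winternitz treated $\C H^2$ \cite{BKW83} and $\C P^n$ \cite{BKW85}. The reduction of a complex space form by a maximal abelian subgroup, which produces the potentials \eqref{pots}, is due to them and to del Olmo, Rodr\'\i guez and Winternitz \cite{ORW}. The abelian subalgebras behind \eqref{algs} were classified in \cite{ORWZ}. Such potentials are also familiar from superintegrability, where commutative algebras are used to construct them \cite{Vol}.

The closest earlier work is that of Bolsinov, Dullin, Matveev and Nikolayevsky \cite{BDMN}. Extending a result of Gauduchon and Moroianu \cite{GM}, they prove that a Riemannian symmetric space of rank one has orthogonal coordinates only if its curvature is constant. They also prove that separable coordinates on $\C P^n$ and $\C H^n$ contain exactly $n$ ignorable ones. This completes the classification for $\C P^n$, $\C H^2$ and $\C H^3$.

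Theorems \ref{red} and \ref{glued} cover $\C H^n$ for all $n$. The exclusion of the quaternionic and octonionic spaces is a short consequence of the theorem on orthogonal coordinates in \cite{BDMN}, and we claim no priority for it. The idea of separating a potential recursively by means of compatible tensors comes from Waksj\"o and Rauch-Wojciechowski \cite{WR} and from Rajaratnam and McLenaghan \cite{RM0}. Lemma \ref{gl} is a version of it.

\subsection{Motivation II. Higher rank and products}

Geodesic flows of compact symmetric spaces are Liouville integrable by integrals polynomial in the momenta \cite{Thimm,Mis}. So no obstruction to separation can come from chaotic dynamics. To our knowledge, Theorems \ref{rank} and \ref{split} are the first general results on separation in higher rank.

The obstruction turns out to be that every Killing tensor commutes with the integrals given by invariant polynomials (Lemma \ref{centre}). On a compact space this is to be expected, because a generic geodesic is dense in a flat torus. A related statement for products with a compact factor was proved by Matveev and Nikolayevsky \cite{MN}. Our proof is local and works in any signature.

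\subsection{What remains open}

In indefinite signature, Theorem \ref{rank} settles only the case of higher rank. We do not classify separable coordinates on indefinite spaces of rank one, or on indefinite symmetric spaces whose transvection group is not reductive. Questions about indefinite complex projective spaces are raised in \cite[\S8.3]{BKMp}.

\section{Proofs}

\subsection{Invariant polynomials and proof of Theorems \ref{rank}, \ref{split}}

Let $M=N\times S$. We identify covectors with vectors and write $p=p_N+p_S$. Let $G_0$ be the connected group generated by $\ad\kk$ on $\q$. A $G_0$-invariant polynomial $I$ on $\q$ defines a parallel tensor on $S$, and hence a function $I(p)=I(p_S)$ on $T^*M$. We call these functions \emph{invariants}. Examples are $\ip{p_S}{p_S}$ and
$$I_k(p)=\tr(\ad p_S)^{2k},\qquad k\ge1 .$$
The $I_k$ determine the characteristic polynomial of the Jacobi operator.

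Call $p\in\q$ \emph{regular} if it is semisimple and its centraliser in $\q$ is a Cartan subspace $\ca$. Regular elements form an open dense set, and Cartan subspaces are nondegenerate \cite{KR}. For regular $p$ we have
\begin{equation}\label{grad}
\grad I(p)\in\ca ,
\end{equation}
because $\ip{[\grad I(p),p]}{\kk}=\ip{\grad I(p)}{[p,\kk]}=0$.

\begin{Lemma}\label{centre}
Every local integral $F$ of the geodesic flow of $M$ that is polynomial in the momenta Poisson commutes with every invariant $I$.
\end{Lemma}

\begin{proof}
We may assume that $F$ is homogeneous, that is, a Killing tensor. Fix a point. By continuity it is enough to consider vectors $p$ such that $p_S$ is regular and, if $\dim N>0$, $p_N$ is not null. Let $\ca$ be the centraliser of $p_S$ in $\q$, and put $a=\grad I(p_S)\in\ca$. Since $I$ is parallel,
$$\{F,I\}(p)=\pm(\nabla_aF)(p,\dots,p).$$

Let $\mathcal K$ be the space of germs, at our point, of Killing tensors of the same degree as $F$. It is a finite-dimensional $\g$-module under the Lie derivative. Since $a$ is a semisimple element of a semisimple Lie algebra, it acts semisimply on $\mathcal K$.

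Let $\Phi$ be the product of $\exp\ca\subset S$ and the geodesic of $N$ tangent to $p_N$. This submanifold is flat, nondegenerate and totally geodesic, and $p$ is tangent to it. The Killing field $a$ is tangent to $\Phi$ and acts on it by translations. Restriction to $\Phi$ sends Killing tensors to Killing tensors and commutes with the action of $a$. Killing tensors of a flat space have polynomial coefficients, so translations act on them nilpotently.

Thus $a$ acts on the image of $\mathcal K$ both semisimply and nilpotently, hence by zero. This gives $(\nabla_aF)(p,\dots,p)=0$.
\end{proof}

Apply the lemma to a Killing field $T$ and to $I=\ip{p_S}{p_S}$. It shows that $T$ preserves both summands of the metric. Therefore
\begin{equation}\label{Tsplit}
T=T_N+T_S,
\end{equation}
where $T_N$ and $T_S$ are Killing fields on the factors.

\begin{Lemma}\label{div}
Let $x^i$ be a separable coordinate of the second class, and let $e=\grad x^i$ at a generic point. Then for every invariant $I$,
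\begin{equation}\label{star}
\ip pe=0\quad\Longrightarrow\quad\ip{\grad I(p)}{e}=0 .
\end{equation}
\end{Lemma}

\begin{proof}
The Hamiltonian vector fields of the integrals in Proposition \ref{ben}(a) span the tangent spaces of the Lagrangian leaves. By Lemma \ref{centre}, $I$ is constant on these leaves, and so is $H$.

A leaf is given by the equations $p_j=W_j'(x^j)$, so $\partial_i+W_i''\,\partial^i$ is tangent to it. This vector annihilates both $H$ and $I$. Hence
$$\partial^iH\,\partial_iI=\partial_iH\,\partial^iI .$$
The identity holds on an open set of momenta and is polynomial in them, so it holds for all $p$. The linear form $\partial^iH=2\ip pe$ does not divide $\partial_iH$. It must therefore divide $\partial^iI=\ip{\grad I(p)}e$.
\end{proof}

\begin{Lemma}\label{onto}
Let $\ca$ be a Cartan subspace and $\mathrm{pr}:\q\to\ca$ the orthogonal projection. Then $\mathrm{pr}(U)=\ca$ for every nonzero $\kk$-invariant subspace $U\subset\q$.
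\end{Lemma}

\begin{proof}
Suppose not. Then the invariant subspace $U^\perp\subset\q$ contains a nonzero element $a\in\ca$. We have $[U^\perp,U]=0$, because $\ip{[U^\perp,U]}{\kk}=\ip{U^\perp}{[U,\kk]}=0$. So the centraliser $\mathfrak z$ of $U$ in $\g$ contains $a$ and $[a,\kk]$.

The operator $\ad a$ is semisimple and interchanges $\kk$ and $\q$. Hence $[a,\q]=[a,[a,\kk]]$, and so $[a,\g]\subset\mathfrak z$. The subalgebra generated by $[a,\g]$ is normalised by both summands of $\g=\ker(\ad a)\oplus[a,\g]$, so it is an ideal. It is nonzero and preserved by the involution, so it equals $\g$. Thus $U$ is central in $\g$, which is impossible.
\end{proof}

\begin{proposition}\label{key}
Near a generic point, each separable coordinate of the second class is a function on $N$ or a function on $S$. The latter can happen only if $S$ has rank one.
\end{proposition}

\begin{proof}
Write the gradient of the coordinate as $e=e_N+e_S$, and suppose that $e_S\ne0$. If also $e_N\neq0$, we can choose $p$ with $\ip pe=0$ and $\ip{p_S}{e_S}\neq0$. This contradicts \eqref{star} for $I=\ip{p_S}{p_S}$. So the gradient is tangent to one of the factors at each generic point, and the first claim follows by continuity.

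Now let $e\in\q$. Property \eqref{star} holds for every vector $u$ of the orbit $G_0e$. Fix a Cartan subspace $\ca$. Let $\pm\alpha_1,\dots,\pm\alpha_h$ be the nonzero weights of $\ca$ in $\g\otimes\C$, with multiplicities $m_j$. They span $\ca^*\otimes\C$, and $I_k=2\sum_j m_j\alpha_j^{2k}$ on $\ca$.

Call $p\in\ca$ \emph{good} if the numbers $\alpha_j(p)^2$ are nonzero and distinct. The remaining points of $\ca$ form a finite union of proper subspaces. A good $p$ is regular. By \eqref{grad} and the Vandermonde determinant, the vectors $\grad I_k(p)$, $k\ge1$, span $\ca$.

Let $u\in G_0e$. If $u^\perp\cap\ca$ contains a good point, then \eqref{star} gives $\mathrm{pr}(u)=0$. Otherwise $u^\perp\cap\ca$ is a hyperplane of $\ca$ that coincides with one of the finitely many exceptional subspaces. Hence $\mathrm{pr}(G_0e)$ lies in a finite union of lines. The orbit is a connected analytic manifold, so $\mathrm{pr}(G_0e)$ lies in a single line. Lemma \ref{onto}, applied to the span of the orbit, now gives $\dim\ca=1$.
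\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Suppose that $S$ has rank at least two, and take coordinates $(x,t)$ as in Proposition \ref{ben}(b). By Proposition \ref{key}, all $x^i$ are functions on $N$. So $TS$ lies in the span of the Killing fields $\partial/\partial t^\alpha$. By \eqref{Tsplit}, their $S$-components are commuting Killing fields that span $TS$. Then $S$ is flat, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
By Proposition \ref{key}, each $x^i$ is a function on one of the factors. Let $\mathfrak t$ be the abelian algebra spanned by the fields $\partial_\alpha=\partial/\partial t^\alpha$, and let $T\in\mathfrak t$. The component $T_S$ annihilates every $x^i$ and commutes with $\mathfrak t$. So $T_S=\sum_\alpha f^\alpha(x)\partial_\alpha$.

By \eqref{normal}, the Killing equation for $T_S$ on the pair $(\partial_i,\partial_\beta)$ reads $\sum_\alpha g_{\alpha\beta}\,\partial_if^\alpha=0$. Hence $T_S\in\mathfrak t$. After a linear change of the $t^\alpha$, every coordinate vector field is therefore tangent to one factor, and every coordinate is a function on one factor.

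Now $H=H_N+H_S$, where each summand depends only on its own variables. Conditions \eqref{LC} for $H$ are then exactly those for $H_N$ and $H_S$.
\end{proof}

\subsection{Spaces of rank one}

\begin{proposition}\label{one}
Let $S$ be a Riemannian symmetric space of rank one and of non-constant curvature, with normal separable coordinates $(x,t)$. Then $S$ is $\C P^n$ or $\C H^n$ up to scale. In suitable homogeneous coordinates, the map $\sigma(x,t)=(x,-t)$ is complex conjugation.
\end{proposition}

\begin{proof}
The space $S$ is projective or hyperbolic over $\mathbb F=\C$, $\mathbb H$ or $\mathbb O$, of $\mathbb F$-dimension $n\ge2$. Assume that the base point $o$ has $t=0$. By \eqref{normal}, $\sigma$ is an isometry. Its fixed set $\Sigma=\{t=0\}$ is totally geodesic and carries the orthogonal coordinates $x$. It has positive dimension, since $S$ is not flat.

By the theorem on orthogonal coordinates from \cite{BDMN}, quoted in Section \ref{history}, $\Sigma$ has constant curvature. In particular $\Sigma\neq S$. By Leung \cite{Leung}, a proper component of positive dimension of the fixed set of an involutive isometry is one of
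$$\mathbb FP^k\subset\mathbb FP^n,\qquad\R P^n\subset\C P^n,\qquad\C P^n\subset\mathbb HP^n,\qquad\mathbb HP^2\subset\mathbb OP^2,$$
or a hyperbolic analogue of these. So $\Sigma$ is either the real form of a complex space form, as claimed, or an $\mathbb F$-line. We exclude the second possibility.

Let $T_oS=V^+\oplus V^-$ be the eigenspace decomposition of $d\sigma$, where $V^+$ is an $\mathbb F$-line. The space $V^-$ is tangent to the orbit of $\mathfrak t$.

If $\mathbb F=\C$, then $V^-$ is a nonzero complex subspace. On the other hand, the isometry algebra is semisimple and has an equivariant moment map, so the K\"ahler form vanishes on any two commuting Killing fields. This is a contradiction.

Let $\mathbb F=\mathbb H$ or $\mathbb O$. For $a\in V^-$ let $T_a\in\mathfrak t$ be the field with value $a$ at $o$, and put $\Psi_a=(\nabla T_a)_o$. This operator lies in the isotropy algebra. It anticommutes with $d\sigma$, because $\sigma_*T_a=-T_a$. Since $\mathfrak t$ is abelian, $\Psi_ab=\Psi_ba$ for $a,b\in V^-$, and this expression is the second fundamental form of the orbit. We claim that it vanishes.

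For $\mathbb F=\mathbb H$, the elements of $\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)$ that anticommute with $d\sigma$ lie in $\mathfrak{sp}(n)$. So they commute with two anticommuting complex structures $J_1,J_2$. By symmetry, $\Psi_{J_1a}J_2b$ equals both $J_1J_2\Psi_ab$ and $J_2J_1\Psi_ab$. Hence $\Psi_ab=0$.

For $\mathbb F=\mathbb O$, we can identify $V^\pm$ with $\mathbb O$ so that the elements of $\mathfrak{spin}(9)$ that anticommute with $d\sigma$ act from $V^-$ to $V^+$ by left multiplications. So $\Psi_ab=f(a)b$ with $f(a)b=f(b)a$. Putting $a=1$ gives $f(b)=cb$ with $c=f(1)$, and hence $(ca)b=(cb)a$. For orthonormal imaginary $a,b$, the alternative law gives $(ca)b=-(cb)a$. Thus $c=0$.

The orbit is flat and its second fundamental form vanishes at $o$. By the Gauss equation, $S$ has a plane of zero curvature. This is impossible in rank one.
\end{proof}

\subsection{Proof of Theorem \ref{red}}

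\begin{Lemma}\label{alg}
Let $E$ be a space of dimension $n+1$ with a scalar product that is positive definite or of signature $(n,1)$. Let $\A$ be a vector space of pairwise commuting self-adjoint operators on $E$ such that $\A e=E$ for some $e\in E$. Then $\A$ is one of the algebras \eqref{algs}, and $E$ is isometric, as an $\A$-module, to $\A$ with the product $\varphi(ab)$.
\end{Lemma}

\begin{proof}
An operator that commutes with $\A$ is determined by its value on $e$. So $\A$ coincides with its commutant and is a unital algebra. Identify $E$ with $\A$ by $a\mapsto ae$. Then $\ip ab=\varphi(ab)$ with $\varphi(a)=\ip{ae}e$. Replacing $e$ by $ue$, for an invertible $u\in\A$, replaces $\varphi$ by $\varphi(u^2\,\cdot\,)$.

The algebra $\A$ is an orthogonal product of local algebras. The one-dimensional ones give $\R_\pm$.

A factor with residue field $\C$ contains an element $j$ with $j^2=-1$. Since $\ip{ja}{ja}=-\ip aa$, this factor has split signature. So it is $\C$, and we can normalise $\varphi$ to be the real part.

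Consider a factor with residue field $\R$ and maximal ideal $\mm\ne0$. The line $\mm^\perp=\R\nu$ is annihilated by $\mm$, so it lies in $\mm$ and is null. Hence the factor is Lorentzian and $\mm/\R\nu$ is positive definite. Elements of $\mm$ act on this quotient by nilpotent self-adjoint operators, that is, by zero. Thus $\mm^2\subset\R\nu$. Scale $\nu$ so that $\varphi(\nu)=1$, and use $u=1+c\nu$ to make $\varphi(1)=0$. With $\R^m=\mm\cap\ker\varphi$ we obtain $B_m$.

By the assumption on the signature, at most one factor differs from $\R_+$.
\end{proof}

Now take normal separable coordinates on $\C P^n$ or $\C H^n$. Realise this space as $\{z\in E\otimes\C:\ip z{\bar z}=\varepsilon\}/U(1)$. By Proposition \ref{one} we may assume that $\sigma$ is complex conjugation. It acts by $-1$ on the abelian algebra $\mathfrak t\subset\mathfrak{su}(E\otimes\C)$, which has dimension $n$. So $\mathfrak t=\mathrm i\A_0$, where $\A_0$ consists of commuting real self-adjoint operators.

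The fields from $\mathfrak t$ are independent at the base point $[\xi]$. This means that $\A=\A_0\oplus\R\,\Id$ satisfies $\A\xi=E$. By Lemma \ref{alg}, our coordinates have the form \eqref{param}, and $x$ are orthogonal coordinates on $Q(\A)$.

It remains to decide when such coordinates are separable. Before passing to the quotient by $U(1)$, the metric in the parametrisation \eqref{param} is $\varphi(d\xi^2)+\varphi(\xi^2dt^2)$. Write the momentum conjugate to $t$ as $\varphi(\kappa\,\cdot\,)$ with $\kappa\in\A$. The quotient corresponds to $\varphi(\kappa)=0$, and its Hamiltonian is
$$H_Q+\varphi(\kappa^2\xi^{-2}),\qquad \kappa\in1^\perp ,$$
where $H_Q$ is the geodesic Hamiltonian of $Q(\A)$.

Conditions \eqref{LC} hold trivially when one of the two indices belongs to $t$. The others say that this Hamiltonian separates in $x$ for each fixed $\kappa$. In orthogonal coordinates they are linear in the potential; see \eqref{St} below. So it is enough to show that the squares $\kappa^2$, $\kappa\in1^\perp$, span $\A$.

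Let $u$ be orthogonal to all these squares. By polarisation, $u\kappa\in\R\cdot1$ for every $\kappa\in1^\perp$. Since $\dim1^\perp=n\ge2$, the element $u$ annihilates some $\kappa\ne0$, so it is not invertible. Hence $u\kappa=0$ for all $\kappa\in1^\perp$. Then $u\perp1^\perp$, so $u\in\R\cdot1$, and therefore $u=0$. \qed

\subsection{Proof of Theorems \ref{glued} and \ref{list}}

In orthogonal coordinates, conditions \eqref{LC} for $H+V$ read
\begin{equation}\label{St}
\mathcal S_{ij}\,g^{kk}=0,\qquad \mathcal S_{ij}V=0\qquad(i\ne j,\ \text{all }k),
\end{equation}
where $\mathcal S_{ij}f=\partial_i\partial_jf-\partial_i\log g^{jj}\,\partial_jf-\partial_j\log g^{ii}\,\partial_if$.

Let $L$ be a compatible tensor with splitting \eqref{glue}, and put $K=(\tr L)\Id-L$. Orthogonal coordinates diagonalise $L$ exactly when they are a union of orthogonal coordinates on the factors $(N_a,h_a)$.

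\begin{Lemma}\label{gl}
Orthogonal coordinates that diagonalise $L$ are $\V$-separable if and only if both of the following hold.
\begin{enumerate}
\item[(i)] The form $K^*dV$ is closed for every $V\in\V$.
\item[(ii)] For each $a$ with $\dim N_a>1$, the coordinates on one leaf $N_a\times\{\mathrm{pt}\}$ are separable for the induced metric and the restrictions of the functions from $\V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $x^i$ and $x^j$ belong to different factors $N_a$ and $N_b$. Formula \eqref{glue} gives
$$(\lambda_a-\lambda_b)\,\mathcal S_{ij}f=\partial_i\partial_j\bigl((\lambda_a-\lambda_b)f\bigr).$$
This vanishes for $f=g^{kk}$. Indeed, let $x^k$ belong to $N_c$. If $c$ is $a$ or $b$, then $(\lambda_a-\lambda_b)g^{kk}$ does not depend on $x^j$ or on $x^i$, respectively. Otherwise it equals $(\lambda_c-\lambda_a)^{-1}-(\lambda_c-\lambda_b)^{-1}$ times a function that depends on neither.

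Non-constant eigenvalues are simple, so $\partial_i\tr L=\partial_i\lambda_a$ and $\partial_j\tr L=\partial_j\lambda_b$. It follows that
\begin{equation}\label{mixed}
d(K^*dV)(\partial_i,\partial_j)=\partial_i\partial_j\bigl((\lambda_a-\lambda_b)V\bigr).
\end{equation}

Now let $x^i$ and $x^j$ belong to the same factor $N_a$. Then all the eigenvalues and all the $P_c$ are constant along $N_a$. So $d(K^*dV)(\partial_i,\partial_j)=0$, and $\mathcal S_{ij}g^{kk}=0$ whenever $x^k$ belongs to another factor. The remaining equations \eqref{St} for this pair are those of the leaves.

Thus \eqref{St} is equivalent to (i) together with (ii) on all leaves. One leaf is enough: if \eqref{mixed} vanishes and $\lambda_a$ is constant, then $P_a\,\partial_iV$ depends only on the coordinates of $N_a$.
\end{proof}

\begin{Lemma}\label{adm}
On a model of dimension at least two, let $L$ be a compatible tensor that is not a multiple of $\Id$. Then condition (i) holds if and only if $L$ is a constant multiple of an admissible tensor.
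\end{Lemma}

\begin{proof}
The solutions of \eqref{comp} in constant curvature are well known; see \cite{RM2}. On $Q(\A)$ they are $LX=AX-\varepsilon\ip{AX}\xi\xi$, where $A$ is any self-adjoint operator on $\A$. On Euclidean space they are $L=C+w\otimes r+r\otimes w+\mu\, r\otimes r$, with constant $C$, $w$, $\mu$.

Consider $Q(\A)$, and put $q=\ip{A\xi}\xi$. Then $\tr L=\tr A-\varepsilon q$. The function $V=\varphi(a\xi^{-2})$ is homogeneous of degree $-2$ on $\A$. Therefore, on $Q(\A)$,
$$K^*dV=d\bigl((\tr A-\varepsilon q)V\bigr)-A^*dV .$$
The Hessian of $V$ on $\A$ is multiplication by $b=6a\xi^{-4}$, and $b$ runs through $\A$ as $a$ does. So (i) says that for every $b\in\A$ and every $\xi$ in an open subset of $Q(\A)$, the skew form $\ip{[A,b]\,\cdot\,}{\cdot\,}$ vanishes on $\xi^\perp$.

For a nonzero skew form, all such $\xi$ lie in a plane. Since $\dim\A\ge3$, condition (i) means that $A$ commutes with $\A$. Equivalently, $A$ is multiplication by an element of $\A$.

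Consider $F(k,m)$, and put $u=w+\mu r$. Then $d\tr L=2u$, and (i) becomes
\begin{equation}\label{BD}
[\operatorname{Hess}V,L]_{ij}=3\,(u_i\,\partial_jV-u_j\,\partial_iV).
\end{equation}
For $V=y_j$ this says that $u$ is everywhere parallel to the $y_j$-axis. So $\mu=0$ if $m\ge1$, and also $w=0$ if $m\ge2$. For $V=x_i^{-2}$ it says that $L_{ij}=x_iu_j$ for all $j\ne i$. This means that $w_i=0$ and $C_{ij}=0$ for $j\neq i$. These conditions leave exactly the multiples of (F1), (F2) and (F3).

Finally, these tensors satisfy \eqref{BD} for $V=|x|^2+4|y|^2$. Both sides vanish for two $x$-indices and for two $y$-indices. For an $x$-index $i$ and a $y$-index $j$, both sides equal $-6x_iu_j$.
\end{proof}

\begin{Lemma}\label{leaves}
The leaves of dimension greater than one of an admissible tensor, with the restrictions of $\V$, are the following models.
\begin{itemize}
\item In case (Q) they correspond to the real eigenvalues $\lambda$ of $A$ with $\dim\ker(A-\lambda)\ge3$. If this kernel is a product $\A_\lambda$ of blocks, the leaf is $Q(\A_\lambda)$. Otherwise $\A$ has a block $B_m$ in which $A-\lambda=y_0+c\nu\ne0$. The leaf is then $F(k,m)$ if $y_0=0$, and $F(k,m-1)$ if $y_0\ne0$. Here $k$ is the number of blocks $\R_+$ in which $A=\lambda$.
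\item In case (F1) they correspond to the eigenspaces of $L$. An eigenspace spanned by $k'$ of the $x$-axes and an $m'$-dimensional subspace of $\R^m$ gives $F(k',m')$.
\item In cases (F2) and (F3), a value that occurs $k'\ge3$ times among $c_1,\dots,c_k$ gives the sphere $Q(\R_+^{k'})$.
\end{itemize}
\end{Lemma}

\begin{proof}
In case (Q), the equation $Lv=\lambda v$ means that $v\perp\xi$ and $(A-\lambda)v\in\R\xi$. If $A-\lambda$ is invertible, the solutions span at most a line. Otherwise $(A-\lambda)v$ is not invertible, so it cannot be a nonzero multiple of $\xi$. The eigenspace is then $E_\lambda\cap\xi^\perp$, where $E_\lambda=\ker(A-\lambda)$. A nonzero ideal cannot be orthogonal to an invertible element, so the eigenspace has dimension $\dim E_\lambda-1$. The leaf through $\xi_0$ is an open part of $Q(\A)\cap(\xi_0+E_\lambda)$.

If $E_\lambda$ is a product of blocks, this intersection is homothetic to $Q(\A_\lambda)$, and the functions \eqref{pots} of the other blocks are constant on it.

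If not, then $A-\lambda$ is neither zero nor invertible in some block. That block is $B_m$, and $A-\lambda=y_0+c\nu\neq0$ in it. The kernel in this block is $\{s=0,\ y\perp y_0\}$. Let $x\in\R^k$ be the coordinates in the blocks $\R_+$ contained in $E_\lambda$. On the leaf, the quantities $s$, $(y,y_0)$ and $|x|^2+|y|^2+2sw$ are constant, and the induced metric is $|dx|^2+|dy|^2$. Moreover,
$$3|y|^2-2sw=|x|^2+4|y|^2+\mathrm{const}.$$
By \eqref{pots}, the leaf is $F(k,m)$ or $F(k,m-1)$, as stated.

Case (F1) is immediate. In cases (F2) and (F3), an eigenvector $v$ with eigenvalue $\lambda$ satisfies $(c_i-\lambda)v_i+\tau x_i=0$ for $i=1,\dots,k$. Here $\tau=(r,v)$ in case (F2), and $\tau=(e,v)$ in case (F3). If $\lambda$ differs from $c_1,\dots,c_k$, then $\tau$ determines $v$, and $\lambda$ is simple.

Otherwise $\tau=0$, since all $x_i\neq0$. Then $v$ lies in the span of the axes with $c_i=\lambda$, and $(r,v)=0$; in case (F3) this last equation is the $y$-component of $Lv=\lambda v$. The leaves are round spheres in these coordinates, and $\V$ restricts to the span of the corresponding $x_i^{-2}$ and constants.
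\end{proof}

\begin{proof}[Proof of Theorem \ref{glued}]
We use induction on the dimension. Glued coordinates satisfy (i) by Lemma \ref{adm}. They satisfy (ii) by Lemma \ref{leaves} and the induction hypothesis. So they are $\V$-separable by Lemma \ref{gl}.

For the converse we use the following form of the Kalnins--Miller theorem, proved in \cite{RM}. \emph{In a space of constant curvature and dimension at least two, every orthogonal separable coordinate system diagonalises, near a generic point, a compatible tensor $L$ that is not a multiple of $\Id$.}

Apply this to $\V$-separable coordinates on a model. By Lemma \ref{gl}, conditions (i) and (ii) hold. By Lemma \ref{adm}, we may take $L$ to be admissible. By Lemma \ref{leaves} and the induction hypothesis, the coordinates on the leaves of dimension greater than one are glued. Hence the whole system is glued.
\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
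Repeated use of Theorem \ref{split} turns a normal separable system into a union of separable systems on the de Rham factors. By Theorem \ref{rank} and Proposition \ref{one}, each non-flat factor is a real or a complex space form.

Conversely, flat spaces and real space forms have separable coordinates. So do complex space forms, by Theorems \ref{red} and \ref{glued}, since every model of dimension at least two has an admissible tensor. A union of separable systems on the factors satisfies \eqref{LC} on the product.
\end{proof}

\end{document}
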